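\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{times,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Testing sets for reverse Carleson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the sets $\Lambda$ in the unit ball of $\C^d$ such that a reverse Carleson inequality holds as soon as it holds for the reproducing kernels at the points of $\Lambda$. The result covers all exponents $0<p<\infty$ and all boundary measures, with no loss in the constant. It extends a theorem of Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite{HMNO} and its later versions. For $H^p$, $p>1$, the condition is admissible accumulation at almost every boundary point. For $H^1$ it is a Wiener criterion, which in the disk is met even by some interpolating sequences.
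\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the unit ball of $\C^d$, $d\ge1$, and let $\sigma$ be the normalised surface measure on $\Sp=\partial\B$. For $0<p<\infty$ the Hardy space $H^p$ consists of the holomorphic functions on $\B$ with
\[
 \|f\|_p^p=\sup_{r<1}\int_\Sp|f(r\zeta)|^p\,d\sigma(\zeta)<\infty .
\]
Write $A(\B)=H^p\cap C(\cB)$ for the ball algebra, and $M_+(X)$ for the finite positive Borel measures carried by $X$. One calls $\mu\in M_+(\cB)$ a \emph{reverse Carleson measure} if
\[
 \|f\|_p\lesssim\|f\|_{L^p(\mu)},\quad f\in A(\B).
\]

In the disk $\D$, Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LLQR} described these measures among the Carleson measures. Hartmann, Massaneda, Nicolau and Ortega-Cerd\`a \cite[Theorem 2.1]{HMNO} removed that restriction for $1<p<\infty$. They showed that $\mu$ is a reverse Carleson measure exactly when its boundary part has a density bounded below. They also proved the \emph{reverse reproducing kernel thesis}: it suffices to have the inequality for the kernels $k_\lambda$, $\lambda\in\D$.

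Doubtsov \cite{D1} extended this to the ball. Doubtsov, Tselishchev and Vasilyev \cite{DTV} reached all $p>0$ by testing on powers $k_\lambda^l$ with $lp>1$. Inequalities with two different exponents, which we do not consider, are characterised in \cite{DTV,D2}, and de Branges--Rovnyak spaces are treated in \cite{BFGHR}. In all these forms of the thesis $\lambda$ runs over the whole domain.

In this paper we determine exactly which kernels are needed. We allow $\lambda$ to run over an arbitrary set $\Lambda$, we allow every $p>0$, and we replace $\sigma$ by an arbitrary $\tau\in M_+(\Sp)$, so that weighted Hardy spaces and singular measures are included. It turns out that the kernels from $\Lambda$ detect a certain part of $\tau$ with the exact constant, and that the rest of $\tau$ can be imitated by a measure inside the ball. For Hardy spaces the thesis holds precisely when $p\ge1$. At the endpoint $p=1$ it can hold for a family of kernels which does not even span $H^1$.

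The closest earlier work on subsets $\Lambda$ concerns harmonic functions. If $d=1$, $p=2$ and $\mu$ is carried by the circle, we are comparing two Poisson integrals on $\Lambda$. In that case our criterion is Gardiner's theorem on sets of determination \cite{Ga}, which goes back to Beurling \cite{Be}, Bonsall \cite{Bo} and Hayman and Lyons \cite{HL}. The condition we obtain for $H^p$, $p>1$, is also familiar from sampling and representation problems \cite{BSZ,Th,MT,Ha}. For $p=1$, Sj\"ogren \cite{Sj} found that normalised integrals of $|k_\lambda|$ converge along certain tangential regions; we shall see that these regions do not give the answer. Our tools are adapted from classical potential theory: the weak maximum principle, equilibrium measures and Wiener's test \cite{Fu,La}. The positive half of the theorem is modelled on Doob's fine limit theorem for quotients of superharmonic functions \cite[1.XI.4]{Do}. We prove directly what we need from that theory.

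Throughout, $a\lesssim b$ stands for $a\le Cb$ with an inessential constant $C$, and $a\simeq b$ for the two-sided estimate. The total mass of $\nu$ is $\|\nu\|$, and $\nu\ge\omega$ means that $\nu(E)\ge\omega(E)$ for all Borel sets $E$.

\section{Main result}

For $z,w\in\cB$ and $r>0$ put
\[
 k_w(z)=\frac1{(1-\langle z,w\rangle)^d},\qquad \rho(z,w)=|1-\langle z,w\rangle|,\qquad Q(w,r)=\{z\in\cB:\rho(z,w)<r\},
\]
and let $K_\lambda=k_\lambda/\|k_\lambda\|_p$ for $\lambda\in\B$. We use the following facts from \cite[1.4.10, 5.1.2, 5.1.4]{Ru}. The function $\sqrt\rho$ satisfies the triangle inequality on $\cB$. For $\zeta\in\Sp$ and $r\le2$ one has $\sigma(Q(\zeta,r))\simeq r^d$. Finally,
\begin{equation}\label{norm}
 \|k_\lambda\|_p^p\simeq
 \begin{cases}
 (1-|\lambda|)^{d-dp}&\text{if }p>1,\\
 \log\frac e{1-|\lambda|}&\text{if }p=1,\\
 1&\text{if }p<1.
 \end{cases}
\end{equation}

Given $\tau\in M_+(\Sp)$, $\mu\in M_+(\cB)$ and $\Lambda\subset\B$, we compare the inequalities
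\begin{align}
 \int_{\cB}|f|^p\,d\mu&\ge C\int_\Sp|f|^p\,d\tau,\quad f\in A(\B),\label{rev}\\
 \int_{\cB}|k_\lambda|^p\,d\mu&\ge C\int_\Sp|k_\lambda|^p\,d\tau,\quad \lambda\in\Lambda.\label{test}
\end{align}
We say that $\Lambda$ is a \emph{testing set for $(p,\tau)$} if every $\mu$ which satisfies \eqref{test} for some $C>0$ also satisfies \eqref{rev} for some $C>0$. When $\tau=\sigma$ we speak of a testing set for $H^p$.

Define the capacity of a nonempty set $A\subset\B$ by
\[
 \frac1{\capa_pA}=\inf\Bigl\{\sum_{i,j=1}^N a_ia_j|k_{\lambda_i}(\lambda_j)|^p:\ N\ge1,\ \lambda_i\in A,\ a_i\ge0,\ \sum_{i=1}^Na_i=1\Bigr\},
\]
and set $\capa_p\emptyset=0$. The \emph{Wiener series} of $\Lambda$ at $\zeta\in\Sp$ is
\[
 W_p(\Lambda,\zeta)=\sum_{n\ge0}2^{ndp}\capa_p\bigl(\Lambda\cap Q(\zeta,2^{-n})\bigr),
\]
and the set of \emph{regular points} is
\[
 R=\Bigl\{\zeta\in\Sp:\ W_p(\Lambda,\zeta)=\infty\ \text{ and }\ \int_\Sp|k_\zeta|^p\,d\tau=\infty\Bigr\}.
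\]

\begin{theorem}\label{main}
Let $0<p<\infty$, $\tau\in M_+(\Sp)$ and $\Lambda\subset\B$. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is a testing set for $(p,\tau)$.
\item Whenever $\mu\in M_+(\cB)$ satisfies \eqref{test} with a constant $C>0$, one has $\mu\ge C\tau$, and so \eqref{rev} holds with the same constant.
\item $\tau$-almost every point of $\Sp$ is regular.
\end{enumerate}
Moreover, for arbitrary $\Lambda$, inequality \eqref{test} implies $\mu\ge C\tau|_R$.
\end{theorem}

Theorem \ref{failure} will show that $\tau|_R$ cannot be enlarged in the last statement. We shall also see that for $p\ge1$ the second condition in the definition of $R$ holds $\tau$-almost everywhere, whatever $\tau$ is, so that only the Wiener series matters.

Recall that $\zeta\in\Sp$ is an \emph{admissible limit point} of $\Lambda$ if there are $\lambda_j\in\Lambda$ with $\lambda_j\to\zeta$ and $\sup_j\rho(\lambda_j,\zeta)/(1-|\lambda_j|)<\infty$. In the disk these are the nontangential limit points. For Hardy spaces Theorem \ref{main} takes the following form, proved in Section 4.

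\begin{theorem}\label{hardy}
Let $\Lambda\subset\B$.
\begin{enumerate}
\item For $1<p<\infty$, $\Lambda$ is a testing set for $H^p$ if and only if $\sigma$-almost every point of $\Sp$ is an admissible limit point of $\Lambda$.
\item $\Lambda$ is a testing set for $H^1$ if and only if $W_1(\Lambda,\zeta)=\infty$ for $\sigma$-almost every $\zeta$. In particular $\B$ is one.
\item For $0<p<1$ there is no testing set for $H^p$.
\end{enumerate}
If $\Lambda$ is a testing set for $H^p$, then for every $\mu\in M_+(\cB)$
\begin{equation}\label{sharp}
 \inf_{f\in A(\B),\ \|f\|_p=1}\int_{\cB}|f|^p\,d\mu=\inf_{\lambda\in\Lambda}\int_{\cB}|K_\lambda|^p\,d\mu=\essinf_\Sp\frac{d\mu|_\Sp}{d\sigma}.
\end{equation}
\end{theorem}

The choice $d=1$, $p>1$, $\Lambda=\D$ gives back \cite[Theorem 2.1]{HMNO}, with equal constants in \eqref{sharp}. (The condition on Carleson windows in that theorem follows at once from the bound on the density, and it immediately implies the bound on the kernels.) Note also that testing on $k_\lambda^l$ with exponent $p$ is testing on $k_\lambda$ with exponent $lp$. Thus the exact range for the test of \cite{DTV} is $lp\ge1$.

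For the proofs fix $p$, write $\capa$ and $W$ for $\capa_p$ and $W_p$, and put
\[
 \alpha=dp,\qquad\kappa=4^\alpha,\qquad G(z,w)=\rho(z,w)^{-\alpha}=|k_w(z)|^p.
\]
The potential and the truncated potential of $\nu\in M_+(\cB)$ are
\[
 G\nu(z)=\int_{\cB} G(z,w)\,d\nu(w),\qquad G_r\nu(z)=\int_{Q(z,r)}G(z,w)\,d\nu(w),
\]
so that \eqref{test} says that $G\mu\ge C\,G\tau$ on $\Lambda$. Both functions are lower semicontinuous on $\cB$, and $G\nu$ is finite and continuous on $\B$. Note that $G\delta_0\equiv1$.

The windows $Q(\zeta,r)$ are relatively open and form a base of neighbourhoods of $\zeta\in\Sp$, since $|z-\zeta|^2\le2\rho(z,\zeta)$. The capacity is monotone, at most $2^\alpha$, and equal to the supremum of the capacities of the finite subsets. Hence $W(\Lambda,\cdot)$ is lower semicontinuous, it is the supremum of $W(A,\cdot)$ over the finite sets $A\subset\Lambda$, and its divergence at $\zeta$ depends only on the part of $\Lambda$ near $\zeta$. In particular $R$ is a Borel set.

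\begin{lemma}\label{pot}
\begin{enumerate}
\item[(a)] If $\gamma$ is carried by a compact set $F\subset\cB$ and $G_{4r}\gamma\le M$ on $F$, then $G_r\gamma\le\kappa M$ on $\cB$. In particular, $G\gamma\le M$ on $F$ implies $G\gamma\le\kappa M$ on $\cB$.
\item[(b)] For every $A\subset\B$ there is $\gamma_A\in M_+(\overline A)$ such that $\|\gamma_A\|\le\capa A$, $G\gamma_A\ge1$ on $A$ and $G\gamma_A\le\kappa$ on $\cB$. If $A$ is finite, $\|\gamma_A\|=\capa A$.
\item[(c)] If $\nu\in M_+(\cB)$ and $G\nu\ge1$ on $A\subset\B$, then $\capa A\le\kappa\|\nu\|$.
\item[(d)] Let $C_0=\kappa/(1-2^{-\alpha})$. If $G\gamma\ge1$ on $A\subset\B$ and $W(A,\zeta)>C_0$, then $G\gamma(\zeta)>1/(2\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $z$, let $w\in F$ minimise $\rho(z,\cdot)$. The triangle inequality gives $\rho(w,\xi)\le4\rho(z,\xi)$ for $\xi\in F$, whence $G_r\gamma(z)\le\kappa\,G_{4r}\gamma(w)$. For the second statement take $r>2$.

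(b) Let $A$ be finite and nonempty. Choose a probability measure $\pi$ on $A$ which minimises $\int G\pi\,d\pi$; the minimum is $I=1/\capa A$. Comparison with $(1-t)\pi+t\delta_\lambda$ as $t\to0^+$ gives $G\pi(\lambda)\ge I$ for all $\lambda\in A$. As $\int G\pi\,d\pi=I$, equality holds on the support of $\pi$. By (a), $\gamma_A=\pi/I$ has the required properties.

For general $A$, take increasing finite sets $A_j$ whose union is dense in $A$, and let $\gamma_A$ be a weak$^*$ limit of a subsequence of $(\gamma_{A_j})$. The potentials converge pointwise on $\B$. The lower bound extends to $A$ by continuity, and the upper bound extends to $\Sp$ by lower semicontinuity.

(c) For finite $A'\subset A$,
\[
 \capa A'=\|\gamma_{A'}\|\le\int G\nu\,d\gamma_{A'}=\int G\gamma_{A'}\,d\nu\le\kappa\|\nu\|.
\]

(d) Suppose that $G\gamma(\zeta)\le1/(2\kappa)$. If $\lambda\in Q(\zeta,r)$ and $z\notin Q(\zeta,4r)$, then $\rho(\lambda,z)\ge\rho(\zeta,z)/4$. So the part of $\gamma$ outside $Q(\zeta,4r)$ has potential at most $1/2$ on $Q(\zeta,r)$, and the part inside has potential at least $1/2$ on $A\cap Q(\zeta,r)$. By (c),
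\[
 W(A,\zeta)\le2\kappa\sum_{n\ge0}2^{n\alpha}\gamma\bigl(Q(\zeta,2^{2-n})\bigr)\le2\kappa\,C_0\,G\gamma(\zeta)\le C_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(2) $\Rightarrow$ (1) is immediate.

(3) $\Rightarrow$ (2). It is enough to prove the last statement of the theorem, and we may take $C=1$. Suppose that $G\mu\ge G\tau$ on $\Lambda$ but $\mu(F)<\tau(F)$ for some Borel set $F\subset R$. Pick $0<\theta<1$ with $\mu(F)<\theta\tau(F)$. The Hahn decomposition of $\theta\tau-\mu$ and inner regularity give a compact set $E\subset F$ such that
\[
 \tau(E)>0\quad\text{and}\quad\mu|_E\le\theta\tau|_E .
\]
The measure $\nu=\mu|_{\cB\setminus E}$ then satisfies
\[
 G\nu\ge(1-\theta)G\tau\quad\text{on }\Lambda .
\]

Fix $\eps>0$. As $\nu(E)=0$, there is a relatively open set $U\supset E$ with $\nu(U)<\eps$. The potential of $\nu|_{\cB\setminus U}$ is bounded by some $M$ on a neighbourhood $V$ of $E$. On the other hand $G\tau$ is lower semicontinuous and infinite on $E$, so after shrinking $V$ we have $(1-\theta)G\tau\ge2M$ on $V$. Therefore
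\begin{equation}\label{local}
 G(\nu|_U)\ge\frac{1-\theta}2\,G\tau\quad\text{on }\Lambda\cap V.
\end{equation}

For each $\zeta\in E$ we have $W(\Lambda\cap V,\zeta)=\infty$. Hence some finite set $A_\zeta\subset\Lambda\cap V$ satisfies $W(A_\zeta,\cdot)>C_0$ at $\zeta$, and thus near $\zeta$. By compactness, the union $A$ of finitely many of these sets satisfies $W(A,\cdot)>C_0$ on all of $E$. Now Lemma \ref{pot}(b),(d) and \eqref{local} yield
\begin{align*}
 \frac{\tau(E)}{2\kappa}\le\int G\gamma_A\,d\tau=\int G\tau\,d\gamma_A
 &\le\frac2{1-\theta}\int G(\nu|_U)\,d\gamma_A\\
 &=\frac2{1-\theta}\int_UG\gamma_A\,d\nu\le\frac{2\kappa\eps}{1-\theta}.
\end{align*}
Since $\eps$ is arbitrary, this contradicts $\tau(E)>0$.

(1) $\Rightarrow$ (3). We begin with two observations. First,
\begin{equation}\label{adm}
 W_p(\Lambda,\zeta)=\infty\quad\text{at every admissible limit point $\zeta$ of $\Lambda$.}
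\end{equation}
Indeed, $\capa\{\lambda\}=(1-|\lambda|^2)^\alpha$. If $\lambda\in\Lambda$, $\rho(\lambda,\zeta)\le M(1-|\lambda|)$ and $2^{-n-1}\le\rho(\lambda,\zeta)<2^{-n}$, the $n$-th term of the series is thus at least $(2M)^{-\alpha}$. Second,
\begin{equation}\label{polar}
 \text{if $p\ge1$, then $G\tau=\infty$ $\tau$-almost everywhere.}
\end{equation}
To see this, consider the compact set $F=\{\zeta\in\Sp:G\tau(\zeta)\le M\}$. By Lemma \ref{pot}(a),
\[
 \int_FG\sigma\,d\tau=\int G(\tau|_F)\,d\sigma\le\kappa M.
\]
But $G\sigma\equiv\infty$ on $\Sp$, because $\alpha\ge d$ and $\sigma(Q(\zeta,r))\simeq r^d$. So $\tau(F)=0$.

It follows that, for every $p>0$,
\begin{equation}\label{dens}
 \text{\eqref{rev} holds if and only if }\mu\ge C\tau .
\end{equation}
Indeed, choose an integer $l\ge1/p$. Taking $f=k_\lambda^l$ in \eqref{rev} gives \eqref{test} with exponent $lp$ and $\Lambda=\B$. For these data (3) holds by \eqref{adm} and \eqref{polar}, so the implication already proved gives $\mu\ge C\tau$. The converse is obvious.

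Assume now that $\tau(\Sp\setminus R)>0$. Theorem \ref{failure} below provides a measure $\mu$ which satisfies \eqref{test} and vanishes on $\Sp\setminus R$. By \eqref{dens} it satisfies \eqref{rev} for no $C>0$, and $\Lambda$ is not a testing set.
\end{proof}

\section{Failure at irregular points}

We now show that the kernels from $\Lambda$ cannot tell the irregular part of $\tau$ from a measure inside the ball. The proof uses Lemma \ref{pot} but not Theorem \ref{main}.

\begin{theorem}\label{failure}
Let $0<p<\infty$, $\tau\in M_+(\Sp)$ and $\Lambda\subset\B$. There is a finite positive measure $\nu$, carried by the open ball, such that $\mu=\tau|_R+\nu$ satisfies \eqref{test} with $C=1$.
\end{theorem}

For $\omega\in M_+(\Sp)$ and $0<r<1$ let $\omega^r$ be the image of $\omega$ under $\zeta\mapsto(1-r)\zeta$. If $\rho(\lambda,\zeta)\ge r$, then $\rho(\lambda,(1-r)\zeta)\le\rho(\lambda,\zeta)+r\le2\rho(\lambda,\zeta)$. Hence
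\begin{equation}\label{push}
 G\omega\le G_r\omega+2^\alpha G\omega^r\quad\text{on }\B .
\end{equation}
Thus only truncated potentials have to be dominated.

\begin{proof}
We rely on the following statement, which is proved at the end.

\smallskip
\emph{Claim.} If $\omega\in M_+(\Sp)$ and $G\omega<\infty$ $\omega$-almost everywhere, there is $\omega'\in M_+(\B)$ with $G\omega'\ge G\omega$ on $\B$ and $\|\omega'\|\le(2^\alpha+\kappa)\|\omega\|$.
\smallskip

Applying the Claim to $\gamma_A|_\Sp$ and adding $\gamma_A|_\B$, we obtain for every $A\subset\B$ a measure $\nu_A$ with
\begin{equation}\label{inside}
 \nu_A\in M_+(\B),\qquad G\nu_A\ge1\text{ on }A,\qquad\|\nu_A\|\lesssim\capa A.
\end{equation}

Split $\Sp\setminus R$ into the sets
\[
 \{W(\Lambda,\cdot)=\infty,\ G\tau<\infty\}\quad\text{and}\quad\{m\le W(\Lambda,\cdot)<m+1\},\quad m=0,1,\dots
\]
It suffices to find, for each of these sets $E$, a measure in $M_+(\B)$ of mass at most $(2^\alpha+\kappa)\tau(E)$ whose potential dominates $G(\tau|_E)$ on $\Lambda$; then $\nu$ is the sum of these measures. For the first set the Claim does this. So suppose that $W(\Lambda,\cdot)$ is bounded on $E$ and that $\tau(E)>0$.

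For each $n$ partition $E$ into finitely many Borel sets $E_{n,j}$ such that $\rho(\zeta,\xi)<2^{-n}$ for $\zeta,\xi\in E_{n,j}$. For $N\ge2$ put
\[
 A_{n,j}=\Lambda\cap\bigcup_{\zeta\in E_{n,j}}Q(\zeta,2^{-n}),\qquad
 \eta_N=\sum_{n\ge N}\sum_j2^{(n+1)\alpha}\,\tau(E_{n,j})\,\nu_{A_{n,j}} .
\]
We have $A_{n,j}\subset Q(\xi,2^{2-n})$ for every $\xi\in E_{n,j}$, so that
\[
 \|\eta_N\|\lesssim\int_E\sum_{n\ge N}2^{n\alpha}\capa\bigl(\Lambda\cap Q(\xi,2^{2-n})\bigr)\,d\tau(\xi).
\]
The integrand is $\kappa$ times a tail of the Wiener series. By dominated convergence we can fix $N$ with $\|\eta_N\|\le\tau(E)$.

Let $\lambda\in\Lambda$. If $E_{n,j}$ meets $Q(\lambda,2^{-n})$, then $\lambda\in A_{n,j}$. Hence
\[
 G\eta_N(\lambda)\ge\sum_{n\ge N}2^{(n+1)\alpha}\tau\bigl(E\cap Q(\lambda,2^{-n})\bigr)\ge G_{r}(\tau|_E)(\lambda),\qquad r=2^{-N}.
\]
In view of \eqref{push}, $\eta_N+2^\alpha(\tau|_E)^r$ is the measure we are looking for.

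\smallskip
\emph{Proof of the Claim.} If $G\omega(\zeta)<\infty$, then $\omega(\{\zeta\})=0$ and $G_r\omega(\zeta)\to0$ as $r\to0$. By Egorov's theorem and inner regularity, $\omega$ is carried by countably many disjoint compact sets $F_j\subset\Sp$ of positive measure, on each of which this convergence is uniform. Choose $0<r_j<1$ with $G_{4r_j}\omega\le\omega(F_j)$ on $F_j$. Lemma \ref{pot}(a) gives $G_{r_j}(\omega|_{F_j})\le\kappa\,\omega(F_j)$ everywhere. By \eqref{push} we may take
\[
 \omega'=\sum_j\Bigl(\kappa\,\omega(F_j)\,\delta_0+2^\alpha(\omega|_{F_j})^{r_j}\Bigr).\qedhere
\]
\end{proof}

\section{Testing sets in Hardy spaces}

\begin{proof}[Proof of Theorem \ref{hardy}]
Part (2) and the sufficiency in (1) follow from Theorem \ref{main}, \eqref{adm} and \eqref{polar}. For $p<1$, \eqref{norm} shows that $\delta_0$ satisfies \eqref{test} on all of $\B$, which gives (3). In \eqref{sharp}, the third quantity is at most the first and the first is at most the second. The second is at most the third by Theorem \ref{main}(2).

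For the necessity in (1), let $p>1$ and suppose that the admissible limit points do not have full measure. Then for some $0<\delta<1$ the closed set
\[
 E=\{\zeta\in\Sp:\rho(\lambda,\zeta)\ge2(1-|\lambda|)\text{ for all }\lambda\in\Lambda\text{ with }|\lambda|>1-\delta\}
\]
has positive measure. Let $\mu=\sigma|_{\Sp\setminus E}+\delta_0$. If $\lambda\in\Lambda$ and $|\lambda|>1-\delta$, every $\xi\in\Sp\cap Q(\lambda/|\lambda|,1-|\lambda|)$ satisfies $\rho(\lambda,\xi)<2(1-|\lambda|)$, and so lies outside $E$. Thus
\[
 G\mu(\lambda)\gtrsim(1-|\lambda|)^{d-\alpha}\simeq G\sigma(\lambda).
\]
For the remaining $\lambda$ we have $G\mu(\lambda)\ge1\gtrsim G\sigma(\lambda)$. So $\mu$ satisfies \eqref{test}, while $\mu(E)=0$ rules out \eqref{rev} by \eqref{dens}.
\end{proof}

For $p>1$ the capacity can be removed from the criterion for every $\tau$. The reason is a quasiadditivity property, of the kind found by Aikawa \cite{Ai} for Riesz capacities.

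\begin{proposition}\label{series}
Let $p>1$, and let $\Lambda_0$ be a maximal subset of $\Lambda$ whose points are at mutual Bergman distance at least $1$. Then $\Lambda$ is a testing set for $(p,\tau)$ if and only if, for $\tau$-almost every $\zeta$,
\begin{equation}\label{HLsum}
 \sum_{w\in\Lambda_0}\left(\frac{1-|w|}{|1-\langle\zeta,w\rangle|}\right)^{dp}=\infty .
\end{equation}
\end{proposition}

\begin{proof}
Recall from \cite[Chapters 1 and 2]{Zh} that if $w$ and $w'$ are at Bergman distance at most $1$, then $1-|w|\simeq1-|w'|$ and $\rho(z,w)\simeq\rho(z,w')$ for $z\in\cB$. Also, the Bergman ball of centre $w$ and radius $1/2$ has volume $\simeq(1-|w|)^{d+1}$. These balls are disjoint for $w\in\Lambda_0$.

Put $\omega=\sum_{w\in\Lambda_0}(1-|w|)^\alpha\delta_w$. For $\lambda\in\Lambda_0$ and $t=1-|\lambda|$, integration in polar coordinates and \eqref{norm} give
\begin{align*}
 \int_{|w|\ge|\lambda|}G(\lambda,w)\,d\omega(w)&\lesssim\int_{1-|z|\le ct}(1-|z|)^{\alpha-d-1}G(\lambda,z)\,dV(z)\\
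 &\lesssim t^{d-\alpha}\int_0^{ct}s^{\alpha-d-1}\,ds\lesssim1,
\end{align*}
where $dV$ is the volume measure and $c$ is a constant. By the symmetry of $G$, $\int_A\int_AG\,d\omega\,d\omega\lesssim\omega(A)$ for finite $A\subset\Lambda_0$, and hence $\capa A\gtrsim\omega(A)$. In particular $\omega$ is finite.

Conversely, each $\lambda\in\Lambda\cap Q(\zeta,r)$ is within Bergman distance $1$ of a point of $\Lambda_0\cap Q(\zeta,c'r)$, for a constant $c'$. So the potential of $\omega|_{Q(\zeta,c'r)}$ is $\gtrsim1$ at $\lambda$. With Lemma \ref{pot}(c) we get
\[
 \omega(Q(\zeta,r))\lesssim\capa(\Lambda\cap Q(\zeta,r))\lesssim\omega(Q(\zeta,c'r)).
\]
Multiplying by $r^{-\alpha}$ and summing over $r=2^{-n}$, we see that $W(\Lambda,\zeta)=\infty$ exactly when $G\omega(\zeta)=\infty$, which is \eqref{HLsum}. It remains to apply Theorem \ref{main} and \eqref{polar}.
\end{proof}

From now on $d=1$ and $p=1$. The next result supplies examples which show that this case is of a different nature.

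\begin{proposition}\label{circles}
For $k\ge5$ let $t_k=2^{-2^k}$. Let $A_k\subset\{|z|=1-t_k\}$ be invariant under the rotation of angle $2\pi/N_k$, for some integer $N_k\ge t_k^{-1/2}$. Then $\Lambda=\bigcup_kA_k$ is a testing set for $H^1$ if and only if
\[
 \sum_k2^k\capa A_k=\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{norm}, $G\sigma\simeq2^k$ on $A_k$. If the series converges, then $\sum_k2^k\nu_{A_k}$, with $\nu_{A_k}$ as in \eqref{inside}, is a finite measure which satisfies \eqref{test} and has no mass on the circle. So $\Lambda$ is not a testing set.

For the converse fix $\zeta\in\Sp$, and let $2^{k-2}\le n\le2^{k-1}-3$. The window $Q(\zeta,2^{-n})$ contains an arc of the $k$-th circle of angular length $2^{-n}\ge8/N_k$. Hence $A_k$ is covered by $\lesssim2^n$ rotated copies of $A_k\cap Q(\zeta,2^{-n})$. Capacity is rotation invariant, and subadditive up to the factor $\kappa$ by Lemma \ref{pot}(b),(c). Therefore
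\[
 2^n\capa(\Lambda\cap Q(\zeta,2^{-n}))\gtrsim\capa A_k .
\]
These ranges of $n$ are disjoint, and the $k$-th contains at least $2^{k-3}$ integers. So $W(\Lambda,\zeta)\gtrsim\sum_k2^k\capa A_k$ at every $\zeta$, and Theorem \ref{hardy} applies.
\end{proof}

\begin{remark*}
Let $A_k$ consist of $N_k$ equally spaced clusters of $L_k$ points,
\[
 A_k=\bigl\{(1-t_k)e^{i(2\pi j/N_k+lt_k)}:\ 0\le j<N_k,\ 0\le l<L_k\bigr\},
\]
where $N_k\ge t_k^{-1/2}$ and $N_kL_kt_k\le1$. On the $k$-th circle $\rho(\lambda,w)\simeq t_k+|\arg(\lambda/w)|$. Consider the potential, at a point of $A_k$, of the uniform probability measure on $A_k$. The cluster of the point contributes $\simeq\log(2L_k)/(N_kL_kt_k)$, and the other clusters contribute $\simeq\log N_k\simeq2^k$. The definition of capacity and Lemma \ref{pot}(c) give
\[
 \frac1{\capa A_k}\simeq\frac{\log(2L_k)}{N_kL_kt_k}+2^k .
\]

(i) \emph{An interpolating sequence can be a testing set for $H^1$.} Take $L_k=1$ and $N_k=2^{-k}/t_k$. Then $2^k\capa A_k\simeq1$, so $\Lambda$ is a testing set. The sequence is hyperbolically separated, and
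\[
 \sum_{\lambda\in\Lambda\cap Q(\zeta,r)}(1-|\lambda|)\lesssim\sum_{t_k<r}(N_kr+1)t_k\lesssim r.
\]
By Carleson's theorem \cite[Chapter VII]{Gar} it is interpolating for $H^\infty$. If $B$ is its Blaschke product, the nonzero functional $f\mapsto\int f\overline B\,d\sigma$ annihilates every $k_\lambda$, $\lambda\in\Lambda$, so these kernels do not span $H^1$. Since $\sum N_kt_k<\infty$, almost no point is a nontangential limit point, and $\Lambda$ is not a testing set for any $H^p$ with $p>1$.

(ii) \emph{Accumulation in Sj\"ogren's regions is not necessary.} These regions are given by $|\zeta-\lambda|\le M(1-|\lambda|)\log\frac1{1-|\lambda|}$. Take $L_k=2^k$ and $N_k=4^{-k}/t_k$. Then $2^k\capa A_k\simeq1/k$, so $\Lambda$ is a testing set. For fixed $M$, the points $\zeta$ whose region meets $A_k$ form a set of measure $\lesssim N_k2^kt_k=2^{-k}$. Hence for almost every $\zeta$ each of the regions contains only finitely many points of $\Lambda$.

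(iii) \emph{Condition \eqref{HLsum} is not sufficient when $p=1$.} Take $L_k=2^k$ and $N_k=\lfloor4^{-k}/(kt_k)\rfloor$. Then $2^k\capa A_k\simeq1/k^2$, so the separated sequence $\Lambda$ is not a testing set. Yet at every $\zeta$
\[
 \sum_{\lambda\in A_k}\frac{1-|\lambda|}{|\zeta-\lambda|}\gtrsim L_kt_kN_k\log N_k\simeq\frac1k .
\]
\end{remark*}

\begin{remark*}
In the disk the criterion for $H^1$ has a classical meaning in $\R^3$. Regard $\D$ as a subset of $\R^3$, and let $B_\lambda\subset\R^3$ be the open ball of centre $\lambda$ and radius $r_\lambda=(1-|\lambda|)/2$. The uniform unit mass on $\partial B_\lambda$ has Newtonian potential $1/\max(|x-\lambda|,r_\lambda)$. For $x\in\overline{B_w}$ this is comparable to $G(\lambda,w)$, because $\rho(\lambda,w)\simeq|\lambda-w|+r_\lambda$.

If $A$ is finite and we spread the atoms of $\gamma_A$ in this way, we get a measure of mass $\capa A$ on $\bigcup_{\lambda\in A}\overline{B_\lambda}$ whose Newtonian potential is $\simeq1$ on that set. Hence $\capa A$ is comparable to the Newtonian capacity of $\bigcup_{\lambda\in A}B_\lambda$, first for finite $A$ and then, by exhaustion, for all $A$. Wiener's criterion \cite[Chapter V]{La} now turns Theorem \ref{hardy}(2) into the following statement: \emph{$\Lambda\subset\D$ is a testing set for $H^1$ if and only if $\bigcup_{\lambda\in\Lambda}B_\lambda$ is non-thin in $\R^3$ at almost every point of the unit circle.}
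\end{remark*}

\end{document}
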